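# The exponent in the planar Brown–Gerver–Ramsey problem is 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(k)$ be the maximum length of a lattice path with steps $(1,0)$ and $(0,1)$ and no $k$ collinear vertices. The best previous bounds were $k^{1/3}\ll\log A(k)\ll k^2$. We prove that $\log A(k)=k^{2-o(1)}$. Equivalently, the least possible value of the maximum number of collinear vertices on an $n$-step path is $(\log n)^{1/2+o(1)}$.

## 1. Introduction

A *north-east path* is a walk in $\mathbb Z^2$ with steps $(1,0)$ and $(0,1)$. Brown [3] and Montgomery [9] showed that every sufficiently long north-east path has $k$ collinear vertices. This fails in higher dimensions. Improving on Gerver and Ramsey [6] and Lidbetter [8], Cambie, Kalviainen and Shallit [4] found an infinite unit-step walk in $\mathbb N^3$ with no seven collinear vertices. In the plane, the question is how fast the number of collinear vertices must grow.

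Let $A(k)$ be the largest number of steps of a north-east path with no $k$ collinear vertices. In 1979, Gerver [5] proved the lower bound and Gerver and Ramsey [6] the upper bound in
$$(\log k)^2\ll\log A(k)\ll k^4 .$$
The best bounds known so far are due to Korsky [7]:
$$c\,k^{1/3}\le\log A(k)\le(2/e+o(1))\,k^2 .$$
Exact values are known for $k\le6$; see [2]. We determine the exponent.

**Theorem 1.** *There is an absolute constant $C$ such that, for all large $k$,*
$$\log A(k)\ \ge\ k^2\exp\bigl(-C(\log\log k)^2\bigr).$$
*Consequently $A(k)=\exp(k^{2-o(1)})$.*

By [4, Proposition 1], this also says that the longest binary word with no weak abelian $k$th power has length $\exp(k^{2-o(1)})$. (Such a power consists of $k$ consecutive nonempty blocks with equal letter frequencies.)

**Corollary 2.** *There is an infinite north-east path whose first $n$ vertices include at most*
$$\sqrt{\log n}\,\exp\bigl(O((\log\log\log n)^2)\bigr)$$
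*on any line, for all large $n$. Every north-east path with $n$ steps has $\Omega(\sqrt{\log n})$ collinear vertices.*

**Corollary 3.** *Let $S\subset\mathbb Z^2$ be a finite set that spans $\mathbb R^2$ and lies strictly on one side of a line through the origin. The longest walk with steps in $S$ and no $k$ collinear vertices has length $\exp(k^{2-o(1)})$.*

### Outline

The map $(x,y)\mapsto(x-y,y)$ turns a sequence $(x,y_x)_{0\le x\le n}$ of lattice points with $y_{x+1}-y_x\in\{0,1\}$ into a north-east path, and it preserves collinearity. We obtain such a sequence by rounding a Lipschitz function. We aim for about $Q$ points per line, with $\log n\approx Q^2$.

A line of slope $p/q$ has at most one lattice point in every $q$ columns. So the graph may stay near it for about $Qq$ columns.

We build the function in about $Q^2$ refinements, each replacing every segment by a three-piece zigzag. The slopes follow a fixed hierarchical schedule that keeps away from fractions with small denominator (Section 3). For a given direction, most refinements create no new crossings with lines in that direction. For the remaining refinements, the local lemma keeps the growth in the number of crossings near its expected value, for all lines at once. These growth factors telescope (Section 4). Small random shifts then convert bounds on crossings into bounds on lattice points (Section 5).

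Lemma 4 below is a variant of Korsky's random dyadic construction [7]. The upper bound in Section 6 adapts his density-increment argument.

## 2. Tools

Logarithms are natural, and denominators refer to fractions in lowest terms. Implied constants are absolute in Sections 2–5. We use two standard facts; see [1].

**Chernoff bound.** If $X$ is a sum of independent $[0,1]$-valued variables, $\mathbb EX\le\mu$, and $0<\eta\le1$, then $\mathbb P(X\ge(1+\eta)\mu)\le e^{-\eta^2\mu/3}$.

**Local lemma.** Consider finitely many events, each of probability less than $1$ and each determined by at most $V$ members of a family of independent variables. Suppose that, for every variable, the probabilities of the events involving it sum to at most $1/(8V)$. Then some outcome avoids all the events. (Take $x_E=2\mathbb P(E)$ in the general Lovász local lemma [1, Lemma 5.1.1].)

**Lemma 4.** *For every integer $R\ge2$ there is a $1$-Lipschitz function $T:[0,R]\to\mathbb R$, linear between consecutive integers and with $T(0)=T(R)=0$, that has the following property for some $G=O(\log^3R)$. For every real $\beta$ and every interval $Y$ of length $1$, at most $G$ of the intervals $[v,v+1]$, $v=0,\dots,R-1$, contain a point $x$ with $T(x)-\beta x\in Y$.*

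*Proof.* Let $d=\lfloor\log_2R\rfloor+1$. For each dyadic interval $I\subseteq[0,R]$ of length at least $1$, choose $U_I$ independently and uniformly in $[0,1/d]$. Put
$$T_0(x)=\sum_IU_I\,|I\cap[0,x]|.$$
Its slopes lie in $[0,1]$. It suffices to obtain the counting property for $T_0$, since we can then take $T(x)=T_0(x)-xT_0(R)/R$.

Consider tuples $(\beta;v_0,\dots,v_d)$ with $\beta\in[-1,2]\cap R^{-1}\mathbb Z$ and integers $0\le v_0<\dots<v_d<R$. Call a tuple *flat* if $T_0(x)-\beta x$ changes by at most $6$ from each $v_{a-1}$ to $v_a$.

Each gap $[v_{a-1},v_a]$ contains a dyadic interval of at least a quarter of its length, whose variable affects the change over no other gap. Conditioning on all other variables shows that the tuple is flat with probability at most $\prod_a 48d/(v_a-v_{a-1})$. Hence for some outcome the number of flat tuples is at most
$$(3R+1)R\,\bigl(48d(1+\log R)\bigr)^d\le(C_0d^2)^d,$$
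where $C_0$ is absolute. Fix such an outcome.

Suppose that $\nu$ unit intervals are counted for some $\beta$ and $Y$. If $\beta\notin[-1,2]$, then $T_0(x)-\beta x$ is monotone with slopes exceeding $1$ in absolute value, so $\nu\le2$. Otherwise this function is $2$-Lipschitz, so its values at the $\nu$ left endpoints lie in an interval of length $5$. After rounding $\beta$ to a multiple of $1/R$, they lie in an interval of length $6$. Thus $\binom{\nu}{d+1}\le(C_0d^2)^d$, which gives $\nu=O(d^3)$. ∎

## 3. The construction

### Parameters

Let $Q$ be a sufficiently large integer, and put
$$\delta=\frac1{\log Q},\qquad h=\lceil\log_2\log Q\rceil,\qquad R=Q^{10}.$$
Fix $T$ and $G=O(\delta^{-3})$ from Lemma 4. Write $X\lessapprox Y$ for $X\le\delta^{-O(h)}Y$, that is, $X\le Y\exp(O((\log\log Q)^2))$.

Let $w_0=1/10$, and for $1\le i\le h$ let
$$b_i=\bigl\lfloor Q^{2^{1-i}}\bigr\rfloor,\qquad \Delta_i=\frac{w_{i-1}}{4b_i},\qquad w_i=\frac{\delta\Delta_i}4 .$$
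Put $\varepsilon=w_h/8$ and $J=b_1\cdots b_h$. We have $2^{-i}Q^{2-2^{1-i}}\le b_1\cdots b_i\le Q^{2-2^{1-i}}$ and $\log Q\le2^h<2\log Q$. Therefore
$$Q^{2-2^{1-i}}\le \frac1{w_i}\lessapprox Q^{2-2^{1-i}},\qquad \frac1\varepsilon\lessapprox Q^2,\qquad \frac{Q^2}{15\log Q}\le J\le Q^2. \tag{1}$$
Also $\varepsilon\le\delta\Delta_i/32$ for every $i$.

### Blocks of slopes

A *block of level $i$* will be a closed interval of radius $w_i$. Its *core* is the concentric closed interval of radius $w_i/2$. The only block of level $0$ is $[0.4,0.6]$.

Let $B$ be a block of level $i-1<h$ with centre $c$. For each $1\le t\le b_i$ and each sign, consider the interval with centre $c\pm t\Delta_i$ and radius $\delta\Delta_i$. It has length $8w_i$, so it contains at most one fraction with denominator less than $(8w_i)^{-1/2}$. Choose a closed subinterval $B_t^\pm$ of radius $w_i$ containing no such fraction.

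These intervals are the *children* of $B$, and are blocks of level $i$. They are pairwise disjoint and lie in the core of $B$. Blocks of level $h$ are called *leaves*. By (1),
$$\text{every fraction in a block of level $i$ has denominator at least }\tfrac13Q^{1-2^{-i}}. \tag{2}$$

### The schedule

Identify the *times* $j=1,\dots,J$ with the tuples $(t_1,\dots,t_h)$, $1\le t_i\le b_i$, in lexicographic order. The block of level $0$ is always *current*. A child $B_t^\pm$ of level $i$ is current when $B$ is current and $t_i=t$. Each block is current during one interval of times.

*Step $j$* leads from time $j$ to time $j+1$. It has *level $i$* if $t_i$ is the first entry that changes.

### The polygons

Put $L_j=R^{J+1-j}$ and $n=L_1=R^J$. By (1),
$$e^{Q^2/2}\le n\le Q^{10Q^2}. \tag{3}$$
A *$j$-cell* is an interval $[aL_j,(a+1)L_j]\subseteq[0,n]$ with $a\in\mathbb Z$.

We construct continuous functions $f_1,\dots,f_J$ on $[0,n]$. On each $j$-cell, $f_j$ will be linear, with slope in the core of a leaf current at time $j$. Let $f_1$ be any such function.

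Suppose that step $j$ has level $i$ and changes $t_i$ from $t$ to $t+1$. Write $L=L_j$, $L'=L_{j+1}$ and $\Delta=\Delta_i$. For each current block $B$ of level $i-1$, fix points $\sigma^\pm\in B^\pm_{t+1}$ that are centres of leaves current at time $j+1$. We obtain $f_{j+1}$ by four operations.

**(i) Zigzag.** Consider a $j$-cell with slope $s\in B_t^+$. (For $s\in B_t^-$, interchange $\sigma^+$ and $\sigma^-$.) Write $s=(1-\theta)\sigma^++\theta\sigma^-$. Then
$$(1-2\delta)\Delta\le|\sigma^+-s|\le(1+2\delta)\Delta,\qquad \frac1{3Q}\le\theta\le\frac13 .$$
Choose a *position* $u\in[\delta,1-\theta-\delta]$ for this cell. Replace its segment by three *pieces* with slopes $\sigma^+,\sigma^-,\sigma^+$ and horizontal lengths $uL$, $\theta L$, $(1-\theta-u)L$. The endpoints do not move. Doing this on every cell gives a function $z$ with $|z-f_j|\le(1+2\delta)\Delta L$.

**(ii) Align.** Move each new corner horizontally to a nearest multiple of $L'$, keeping its height. We still call the three parts of a cell its pieces. Slopes change by $O(Q/R)\le\varepsilon$, and values by at most $L'$.

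**(iii) Roughen.** On each $j$-cell $[x_0,x_0+L]$, add $\varepsilon L'\,T((x-x_0)/L')$. Slopes change by at most $\varepsilon$, and values by at most $\varepsilon L/2$.

**(iv) Shift.** Add a continuous function $\xi$ that is linear on each $j$-cell and satisfies $|\xi|\le\varepsilon L$.

On each piece, the slopes of $f_{j+1}$ are within $4\varepsilon=w_h/2$ of the corresponding $\sigma^\pm$. So they lie in the core of a current leaf, as required. Moreover,
$$|f_{j+1}-f_j|\le2\Delta L\le L/2. \tag{4}$$

We choose the positions in Section 4 and the shifts in Section 5.

## 4. Counting crossings

Let $\mathcal A$ be the set of fractions in $[0,1]$ with denominator at most $n$. Fix $\alpha\in\mathcal A$, with denominator $q$. The definitions in this section depend on $\alpha$.

### A budget for each direction

Call time $j$ *resonant* if $\alpha$ lies in a current leaf. In that case put $D_j=\varepsilon$. Otherwise let $D_j$ be the distance from $\alpha$ to the union of the cores of the current leaves. Since children lie in the core of their parent,
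$$D_j\ge w_i/2\quad\text{if $\alpha$ lies in no current block of level $i$.} \tag{5}$$
In particular, $\varepsilon\le D_j\le1$ always.

If $\alpha$ lies in a current block $B$ of level $i-1$ with centre $c$, put $\tau=|\alpha-c|/\Delta_i$. Then
$$D_j\ge(t_i-\tau-\delta)\Delta_i. \tag{6}$$
Indeed, the current children of $B$ are at least this far from $\alpha$, and leaves outside $B$ are at distance at least $w_{i-1}/2=2b_i\Delta_i$.

Consider a step of level $i$ that changes $t_i$ from $t$ to $t+1$. Call it *quiet* if $\alpha$ lies in no current block of level $i-1$. Otherwise put $m=\lfloor t-\tau\rfloor$, and call the step

- *quiet* if $m\le-3$;
- *critical* if $-2\le m\le0$;
- *regular of index $m$* if $m\ge1$.

At most one block of each level contains $\alpha$. Hence each level has at most three critical steps, and its regular steps have indices $1,2,3,\dots$ in order. A step that begins or ends at a resonant time is critical, because then $\tau$ is within $\delta$ of $t$ or of $t+1$.

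Let $\kappa_m=100$ for $m<4/\delta$, and $\kappa_m=1+17\delta$ for $m\ge4/\delta$. Define
$$\gamma_j=\begin{cases}1&\text{if step $j$ is quiet},\\ \delta^{-4}(1+\Delta_i/D_j)&\text{if it is critical of level $i$},\\ 1+(1+\delta)\kappa_m/m&\text{if it is regular of index $m$},\end{cases}$$
and
$$\lambda=120\,\delta^{-2}\log(qQ),\qquad N_j=\lambda\gamma_1\cdots\gamma_{j-1}.$$
These numbers do not depend on the positions or shifts. If step $j$ is regular of index $m$, then
$$N_j\ge\lambda\prod_{1\le l<m}(1+1/l)=\lambda m. \tag{7}$$

**Lemma 5.** *We have $N_J/D_J\lessapprox Q\min(q,Q)\log(qQ)$. In particular, $N_j\le Q^5$ for all $j$.*

*Proof.* The second claim follows from the first and (3), since $N_j\le N_J$ and $D_J\le1$. If $\alpha\notin[0.4,0.6]$, then every step is quiet and $D_J\ge1/20$, so the first claim holds.

Otherwise, let $B_0\supset\dots\supset B_r$ be all the blocks containing $\alpha$, indexed by level. Put $r'=\min(r+1,h)$. Steps of level greater than $r'$ are quiet.

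For $i\le r$, let $e_i$ be the value of $D_j$ at the last time when $B_i$ is current. If $r<h$, put $e_{r+1}=w_{r+1}$. Then
$$e_0=D_J,\qquad e_{r'}\ge w_{r'}/8,\qquad e_i\le2w_i\le\Delta_i\quad(1\le i\le r').$$
Let $P_i$ be the product of the $\gamma_j$ over all steps of level $i$. We claim that
$$P_i\le\delta^{-O(1)}\,e_{i-1}/e_i\qquad(1\le i\le r'). \tag{8}$$

By (5), a critical step $j$ of level $i$ has $\gamma_j\le\delta^{-4}(1+8/\delta)$, unless $i\le r$ and $B_i$ is current at time $j$. In that *exceptional* case, $j$ is the last time when $B_i$ is current, so $\gamma_j\le2\delta^{-4}\Delta_i/e_i$.

*Case 1: $i\le r$, and $B_i$ is one of the two children of $B_{i-1}$ with $t=b_i$.* The two blocks have the same last current time, so $e_{i-1}=e_i$. Level $i$ has no regular step and no exceptional step. This gives (8).

*Case 2: all other cases.* The critical steps contribute at most $\delta^{-O(1)}\Delta_i/e_i$. It remains to show that the regular steps contribute at most $\delta^{-O(1)}e_{i-1}/\Delta_i$.

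At the last time when $B_{i-1}$ is current, $\alpha$ lies in no current block of level $i$. So (5) gives $e_{i-1}\ge\delta\Delta_i/8$. This suffices if there are no regular steps.

If there are $M\ge1$ regular steps, then $M\le b_i-1-\tau$, and (6) gives $e_{i-1}\ge M\Delta_i$. Their contribution is at most
$$\exp\Bigl(\sum_{m<4/\delta}\frac{200}m+(1+19\delta)\sum_{m\le M}\frac1m\Bigr)\le\delta^{-O(1)}M^{1+19\delta}\le\delta^{-O(1)}M,$$
because $M^\delta\le Q^\delta=e$. This proves (8).

Multiplying (8) over $i$, and using (1) and (2), we get
$$\frac{N_J}{\lambda D_J}\lessapprox\frac1{w_{r'}}\lessapprox Q\cdot Q^{1-2^{-r}}\le3Q\min(q,Q).$$
The lemma follows. ∎

### Keeping within the budget

Put $g_j(x)=f_j(x)-\alpha x$. For a given function, say that an interval of its domain *hits* a set $Y$ if its image meets $Y$. A *run* of a continuous piecewise linear function with nonzero slopes is a maximal interval on which it is monotone.

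The runs that hit a given interval $Y$ are alternately increasing and decreasing. Indeed, if an increasing run hits $Y$, then either it ends in $Y$ and the next run hits $Y$, or it ends above $Y$ and any next visit to $Y$ comes from above. The same argument applies to decreasing runs.

A *$j$-window* is a closed interval of length $8\varepsilon L_j$. Consider the following statements about $g_j$.

- **(a$_j$)** If $j$ is not resonant, every $j$-window is hit by at most $N_j$ runs.
- **(b$_j$)** For every $\rho>0$, every interval of length $\rho L_j$ is hit by at most $4N_j(1+\rho/D_j)$ of the $j$-cells.

Both hold for $j=1$, since there is only one cell.

**Proposition 6.** *Suppose that* (a$_j$) *and* (b$_j$) *hold for all $\alpha\in\mathcal A$. Then the positions in step $j$ can be chosen so that, for every shift $\xi$,* (a$_{j+1}$) *and* (b$_{j+1}$) *hold for all $\alpha\in\mathcal A$.*

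*Proof.* First observe that, at any nonresonant time $l$, (a$_l$) implies (b$_l$). The image of each $l$-cell has length at least $D_lL_l$. So, given an interval of length $\rho L_l$, there are at most $2+\rho/D_l$ points such that every cell hitting the interval hits one of these points. Each point is hit by at most $N_l$ runs, and by at most two cells in each run. This gives (b$_l$).

We use the notation of Section 3 and treat each $\alpha$ according to the type of step $j$. Only regular steps will constrain the positions.

**Critical steps.** Let $Y$ be an interval of length at most $\Delta L$. By (4), a $j$-cell hitting $Y$ under $g_{j+1}$ hits a fixed interval of length $5\Delta L$ under $g_j$. By (b$_j$), the number of pieces hitting $Y$ under $g_{j+1}$ is therefore at most
$$60N_j(1+\Delta/D_j)=60\delta^4N_{j+1}.$$
If $j+1$ is not resonant, every run of $g_{j+1}$ is a union of pieces, and (a$_{j+1}$) follows.

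If $j+1$ is resonant, take $Y$ of length $\varepsilon L'$. On each piece, $g_{j+1}$ is a linear function plus $\varepsilon L'T((x-x_0)/L')$. By Lemma 4, at most $G$ of the $(j+1)$-cells in that piece hit $Y$. The total is at most $60G\delta^4N_{j+1}\le N_{j+1}$. An interval of length $\rho L'$ is covered by at most $1+\rho/\varepsilon$ such intervals $Y$, and $D_{j+1}=\varepsilon$. This gives (b$_{j+1}$).

**A reduction for the other steps.** Now neither $j$ nor $j+1$ is resonant. Put $\tilde g(x)=z(x)-\alpha x$.

On corresponding pieces, $\tilde g$ and $g_{j+1}$ are monotone in the same direction. Their values at corresponding endpoints differ by at most $2\varepsilon L$. So their runs correspond, and the endpoints of the images of corresponding runs differ by at most $2\varepsilon L$.

Call a $j$-window *standard* if its centre is a multiple of $\varepsilon L$. The $2\varepsilon L$-neighbourhood of any $(j+1)$-window lies in a standard window. It therefore suffices to show that
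$$\text{every standard window is hit by at most $N_{j+1}$ runs of }\tilde g. \tag{9}$$

**Quiet steps.** In each cell, the old slope and both new slopes lie on the same side of $\alpha$. This is clear if their block of level $i-1$ does not contain $\alpha$. If it does, then $\tau>t+2$, while all three slopes are within $(t+1+\delta)\Delta$ of its centre. Thus $\tilde g$ and $g_j$ have the same runs with the same images, and (9) holds.

**Regular steps.** Let $m$ be the index, and let $B$ be the block of level $i-1$ containing $\alpha$. Then $\alpha$ lies strictly between $B_t^-$ and $B_t^+$, and (6) gives
$$D_j\ge(1-\delta)m\Delta. \tag{10}$$
On a cell with slope outside $B$, all three pieces of $\tilde g$ have the direction of $g_j$. On a cell with slope in $B$, the outer pieces have that direction and the middle piece has the opposite one. Call such a middle piece a *reversal*.

Fix a standard window $W$, and let $Z$ be the number of reversals hitting $W$ under $\tilde g$. We claim that
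$$\text{at most $N_j+2Z$ runs of $\tilde g$ hit $W$.} \tag{11}$$
Each run of $\tilde g$ lies in a run $I$ of $g_j$. Suppose that $Z_I$ reversals in $I$ hit $W$. By alternation, at most $2Z_I+1$ runs of $\tilde g$ in $I$ hit $W$. If $g_j(I)$ misses $W$, then $\tilde g|_I$ starts and ends on the same side of $W$, so the number is exactly $2Z_I$. Summing over $I$ and using (a$_j$) proves (11).

Now choose all positions independently and uniformly. Call a cell *relevant* to $(\alpha,W)$ if it has a reversal that hits $W$ for some position $u$. All relevant cells hit a fixed interval of length $5\Delta L$ under $g_j$. By (b$_j$) and (10), there are at most $44N_j$ of them.

Put
$$a^+=\sigma^+-\alpha,\qquad a^-=\alpha-\sigma^-,\qquad \pi^\pm=\frac{a^\mp}{a^++a^-}.$$
Then $a^\pm\ge m\Delta$ and $\pi^++\pi^-=1$.

Consider a cell $[x_0,x_0+L]$ with slope $s\in B_t^+$. The image of its reversal has upper endpoint $g_j(x_0)+a^+uL$ and length
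$$a^-\theta L=\pi^+(\sigma^+-s)L\le(1+2\delta)\pi^+\Delta L.$$
Also $a^+(1-\theta)\ge s-\alpha\ge(1-\delta)m\Delta$, and $1-\theta-2\delta\ge(1-3\delta)(1-\theta)$. So the reversal hits $W$ with probability at most
$$\frac{a^-\theta+8\varepsilon}{a^+(1-\theta-2\delta)}\le\frac{\pi^++3\delta}{(1-4\delta)m}\le\frac{\pi^++8\delta}m .$$
Symmetrically, the bound for $s\in B_t^-$ is $(\pi^-+8\delta)/m$. Summing over relevant cells gives $\mathbb EZ\le50N_j/m$.

For $m\ge4/\delta$ we can do better. Each outer piece of a relevant cell has an image of length at least $m\Delta\cdot\delta L\ge4\Delta L$. The image of the reversal has length at most $2\Delta L$. Hence it lies inside the $g_j$-image of the cell, at distance at least $2\Delta L$ from both ends. It follows that $W$ lies in the interior of the $g_j$-image of every relevant cell.

Thus a run of $g_j$ contains at most one relevant cell, and contains none unless it hits $W$. By alternation, at most $(N_j+1)/2$ runs of each direction hit $W$. Cells with slopes in $B_t^+$ lie in increasing runs, and those with slopes in $B_t^-$ lie in decreasing runs. Therefore
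$$\mathbb EZ\le\frac{N_j+1}2\cdot\frac{1+16\delta}m\le\frac{(1+17\delta)N_j}{2m}.$$

For every $m$ we have now shown that $\mathbb EZ\le\mu:=\kappa_mN_j/(2m)$. By (7), $\mu\ge\lambda/2$. The Chernoff bound gives
$$\mathbb P\bigl(Z\ge(1+\delta)\mu\bigr)\le e^{-\delta^2\lambda/6}=(qQ)^{-20}. \tag{12}$$

**Choosing the positions.** Take the events in (12) for all $\alpha$ for which the step is regular, and all standard windows with a relevant cell. By Lemma 5, each event depends on at most $44Q^5$ positions. For a given $\alpha$, a cell is relevant to $O(1/\varepsilon)\le Q^3$ standard windows. So the probabilities of the events involving a given position sum to at most
$$Q^3\sum_{q\ge1}2q\,(qQ)^{-20}\le Q^{-16}.$$
The local lemma gives positions avoiding all these events. For these positions,
$$N_j+2Z\le N_j+2(1+\delta)\mu=N_{j+1},$$
so (11) implies (9). ∎

From now on we choose the positions by Proposition 6. Then (b$_j$) holds for all $j$ and all $\alpha\in\mathcal A$, however the shifts are chosen.

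## 5. From crossings to lattice points

Call a lattice point $(x,y)$ with $0\le x\le n$ *alive at time $j$* if $|y-f_j(x)|\le L_j$. By (4), a point alive at time $j+1$ was alive at time $j$.

By (b$_j$) with $\rho=2$, for any line of slope $\alpha\in\mathcal A$, the number of $j$-cells containing the abscissa of an alive point of that line is at most
$$4N_j(1+2/D_j). \tag{13}$$

### Large denominators

Put $j_0=J-Q$ and $q_0=2L_{j_0}=2R^{Q+1}$.

**Lemma 7.** *The shifts can be chosen so that every line whose slope lies in $\mathcal A$ and has denominator greater than $q_0$ contains fewer than $7Q$ points alive at time $J$.*

*Proof.* Use the shift $\xi=0$ in steps $j<j_0$. A *threat* at time $j$ is a set of $7Q$ alive points on a line of the stated kind.

At time $j_0$ there are at most $n^2$ alive points, so at most $n^4$ lines contain two of them. A line of the stated kind has at most one lattice point over each $j_0$-cell. By (13), Lemma 5 and (1), it has at most $Q^8$ alive points. Hence there are at most $n^4Q^{56Q}$ threats at time $j_0$.

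In a step $j\ge j_0$, first fix the positions. Then choose the values of $\xi$ at the multiples of $L_j$ independently and uniformly in $[-\varepsilon L_j,\varepsilon L_j]$.

Each value $\xi(x)$ is a convex combination of two of these variables, one with coefficient at least $1/2$. Its density is therefore at most $1/(\varepsilon L_j)$. So a given point is alive at time $j+1$ with probability at most
$$\frac{2L_{j+1}}{\varepsilon L_j}=\frac2{\varepsilon R}\le Q^{-7}.$$
The abscissae of the points in a threat are more than $2L_j$ apart, so these events are independent. Thus some shift multiplies the number of threats by a factor of at most $Q^{-49Q}$. Fix such a shift.

After $Q$ steps, (3) shows that the number of threats is at most $Q^{40Q^2+56Q-49Q^2}<1$. ∎

### Rounding, and small denominators

Fix $f_J$ as in Lemma 7. The $J$-cells have length $R$. On each $J$-cell $[x_0,x_0+R]$, put
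$$F(x)=f_J(x)+\tfrac1{10}T(x-x_0)+\zeta(x).$$
Here $\zeta$ is continuous and linear on each $J$-cell, and its values at the multiples of $R$ are independent and uniform in $[-R/10,R/10]$.

The function $F$ is continuous, with slopes in $[0.1,0.9]$. Hence the integers $y_x=\lfloor F(x)\rfloor$, for $x=0,\dots,n$, have increments in $\{0,1\}$. Every vertex $(x,y_x)$ is alive at time $J$.

A line through two vertices has slope in $\mathcal A$. If its denominator exceeds $q_0$, then it contains fewer than $7Q$ vertices by Lemma 7, for every choice of $\zeta$.

Now let $\ell$ be a line through an alive point, with slope in $\mathcal A$ of denominator $q\le q_0$. Let $\mathcal I$ be the set of $J$-cells containing the abscissa of an alive point of $\ell$. This set does not depend on $\zeta$. By (13) and Lemma 5,
$$|\mathcal I|\lessapprox Q\min(q,Q)\log(qQ),\qquad\text{and in particular }|\mathcal I|\le Q^5 .$$

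For $I\in\mathcal I$, let $X_I$ count the vertices on $\ell$ with abscissa in $I$. On $I$, the function $F$ is linear plus a translate of $T/10$. So Lemma 4 gives $X_I\le20G$.

Each $\zeta(x)$ has density at most $10/R$, and $\ell$ has at most $R/q+1$ lattice points over $I$. Therefore
$$\sum_{I\in\mathcal I}\mathbb EX_I\le10\,|\mathcal I|\Bigl(\frac1q+\frac1R\Bigr)\lessapprox Q,$$
where we used $\min(q,Q)\log(qQ)/q=O(\log Q)$.

Choose $K\lessapprox Q$, independent of $\ell$, that is at least this sum and at least $60\,GQ\log^2Q$. Number the $J$-cells consecutively. The variables $X_I$ for even-numbered cells are independent, and so are those for odd-numbered cells. Apply the Chernoff bound with $\eta=1$ to the variables $X_I/(20G)$ in each class. This gives
$$\mathbb P(\ell\text{ contains at least }4K\text{ vertices})\le2e^{-K/(60G)}\le2e^{-Q\log^2Q}.$$

Each such event depends on at most $2Q^5$ of the random values of $\zeta$. A given value is involved only for lines through an alive point over an adjacent cell. The number of these lines is at most
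$$(2R+1)^2\cdot2q_0^2=e^{O(Q\log Q)}.$$
By the local lemma, some $\zeta$ avoids all the events.

Since $4K\ge7Q$, every line then contains fewer than $4K$ vertices. Applying $(x,y)\mapsto(x-y,y)$ and recalling (3), we obtain the following.

**Proposition 8.** *There is an absolute constant $C_1>0$ such that, for every large integer $Q$, some north-east path has at least $e^{Q^2/2}$ steps and fewer than $Q\exp(C_1(\log\log Q)^2)$ vertices on every line.*

## 6. Proofs of the main results

**The lower bound in Theorem 1.** Apply Proposition 8 with $Q=\lfloor k\exp(-C_1(\log\log k)^2)\rfloor$. ∎

**The upper bound, and Corollary 3.** The lower bound transfers to $S$ by using two linearly independent steps. We show that an $n$-step walk with steps in $S$ and no $k$ collinear vertices has $\log n=O_S(k^2)$. For north-east paths this is due to Korsky [7].

After an injective linear map $\mathbb Z^2\to\mathbb Z^2$, every step $(a,b)$ satisfies $1\le a\le M$ and $|b|\le M$, for an integer $M=M(S)$. Consider a subwalk of horizontal extent $L\ge3Mk$ whose chord has slope $s$. By Dirichlet's theorem, there are integers $p$ and $1\le q\le8Mk$ with $|qs-p|\le1/(8Mk)$.

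The subwalk has more than $L/M$ vertices, and the integer $qy-px$ takes each value fewer than $k$ times on them. So the maximum and minimum of $q(y-sx)$ on these vertices differ by at least
$$\frac L{Mk}-1-\frac L{8Mk}\ge\frac L{2Mk}.$$
Hence some vertex is at vertical distance at least $\beta L$ from the chord, where $\beta=1/(32M^2k^2)$.

Split the subwalk at this vertex. One of the two parts, of extent $L^*<L$, has chord slope
$$s^*\ge s+\beta L/L^*\ge s+\beta\log(L/L^*).$$
Passing to that part does not decrease $s+\beta\log L$.

Start with the whole walk, whose extent is at least $n$, and repeat until the extent is less than $3Mk$. All chord slopes lie in $[-M,M]$, so
$$\log n\le64M^3k^2+\log(3Mk).$$
This completes the proofs of Theorem 1 and Corollary 3. ∎

**Corollary 2.** The second assertion follows from the upper bound just proved.

For the first, take the paths of Proposition 8 for $Q=2^a$, $a\ge a_0$. Truncate each to $\lceil e^{Q^2/2}\rceil$ steps, and concatenate them in order. For large $n$, the first $n$ vertices use only paths with $2^a\le\sqrt{8\log n}$. A line therefore contains at most
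$$\sum_{a\ge a_0,\ 2^a\le\sqrt{8\log n}}2^a\exp\bigl(C_1(\log\log2^a)^2\bigr)\le\sqrt{\log n}\,\exp\bigl(O((\log\log\log n)^2)\bigr)$$
of these vertices. ∎

## 7. What remains open

The bounds on $\log A(k)$ still differ by a factor $\exp(O((\log\log k)^2))$, and we do not know whether $\log A(k)=\Theta(k^2)$.

Our lower bound holds for every finite step set spanning the plane, but our upper bound needs the half-plane hypothesis. Without that hypothesis, the bound of [6] leaves the exponent between $2$ and $4$.
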